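# On the Complexity of Optimal Polyline Simplification Using the Fréchet Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** An optimal Fréchet simplification of a polyline is a shortest subsequence of its vertices that lies within Fréchet distance $\varepsilon$ of it. Let $n$ be the size of the input and $k$ the size of this optimum. The published algorithms take at least cubic time, and the published lower bounds need high dimension. We determine the complexity of the problem in fixed dimension when the threshold may be exceeded by an arbitrarily small fraction $\delta$.

We compute a subsequence with at most $k$ vertices and error at most $(1+\delta)\varepsilon$ in $\tilde O(kn)$ time. Under the Orthogonal Vectors hypothesis this bound is optimal for small $\delta$, already in the plane and for every polynomial relation between $k$ and $n$. Under the same hypothesis the slack cannot be removed: in three dimensions the exact problem needs nearly quadratic time even for very small $k$. With the same slack, the Imai-Iri simplification takes only $\tilde O(n)$ time. So the price of global optimality is a factor $k$.

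## 1 Introduction

Polyline simplification asks us to represent a polyline $P=\langle p_1,\dots,p_n\rangle$ by a short subsequence of its vertices, within a given error $\varepsilon$. The two standard methods are those of Douglas and Peucker [9] and of Imai and Iri [13]. Both judge a link $\overline{p_ip_j}$ by comparing it with the part of the input between $p_i$ and $p_j$. If the comparison uses the Fréchet distance, the Imai-Iri simplification can be computed in $O(n^3)$ time [11], and in $O(n^2\log n)$ time in the plane [16].

Van Kreveld, Löffler and Wiratma [15] studied the problem without this local rule: only the distance between the whole input and the whole output counts. They showed that this can save vertices, because the output may use vertices that lie behind the part of the input it is currently following. They proved NP-hardness for the Hausdorff distance. For the Fréchet distance they gave an $O(kn^5)$ time algorithm, where $k$ is the size of the optimum, and asked for a faster one.

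Bringmann and Chaudhury [5] and van de Kerkhof et al. [14] improved the bound to $O(n^3)$. The first of these papers also gives a conditional cubic lower bound for the $L_p$ norms with $p\ne2,\infty$, which strengthens a quadratic bound of Buchin et al. [7]. These lower bounds need a dimension that grows with $n$. To our knowledge, no superlinear polynomial lower bound was known in the plane.

One can gain speed by enlarging the threshold. Agarwal et al. [2] find at most $k$ vertices with error $8\varepsilon$ in $O(n\log n)$ time. Error $\varepsilon$ or $(1+\delta)\varepsilon$ has also been studied for output vertices that may lie anywhere [8, 12, 14], but those algorithms do not return a subsequence.

This leaves some basic questions. How fast can we match the optimal number of vertices with essentially the optimal error? In the plane, is the optimal simplification inherently more expensive than that of Imai and Iri? Does a small output make the problem easier? We answer all three.

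**Organization and results.** Section 2 fixes notation and states the results we use.

Section 3 gives two lower bounds, both under the Orthogonal Vectors hypothesis. In the plane, for every $0<\kappa\le1$, inputs with $k\le n^\kappa$ require $n^{1+\kappa-o(1)}$ time, even if the threshold may be enlarged by a small constant factor (Theorem 9). In three dimensions, the exact problem cannot be solved in $n^{2-\gamma}k^{O(1)}$ time for any $\gamma>0$ (Theorem 10).

Section 4 gives the matching algorithm. For any fixed dimension and any fixed $\delta>0$, it finds at most $k$ vertices with error $(1+\delta)\varepsilon$ in $\tilde O(kn)$ time (Theorem 15), where $\tilde O$ hides polylogarithmic factors. For the Imai-Iri criterion it takes $\tilde O(n)$ time (Theorem 16). We do not obtain a faster exact algorithm.

*Table 1. Results for the Fréchet distance in fixed dimension. The lower bounds are conditional.*

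| | Threshold $\varepsilon$ | Threshold $(1+\delta)\varepsilon$ |
|---|---|---|
| Imai-Iri | $O(n^3)$ [11]; $O(n^2\log n)$ in $\mathbb R^2$ [16] | $\tilde O(n)$ *(this paper)* |
| Optimal, upper bound | $O(kn^5)$ [15]; $O(n^3)$ [5, 14] | $\tilde O(kn)$ *(this paper)* |
| Optimal, lower bound | $n^{2-o(1)}$ in $\mathbb R^2$, and in $\mathbb R^3$ even for small $k$ *(this paper)* | $(kn)^{1-o(1)}$ in $\mathbb R^2$ *(this paper)* |

Several ideas come from earlier work. Letting the output lag behind the input, and the basic dynamic program, come from [15]. Sliding two sequences of vector gadgets along each other is familiar from lower bounds for string similarity [1, 6]. Splitting a segment at one of a few sample points near the curve follows Driemel and Har-Peled [10].

## 2 Preliminaries

We view $P$ as a piecewise linear map $[1,n]\to\mathbb R^d$ with $P(i)=p_i$, where $n\ge 2$. We write $P[t,t']$ for its part between *times* $t$ and $t'$. A *simplification* is a subsequence that starts with $p_1$ and ends with $p_n$, and its edges are called *links*. Its *error* is its Fréchet distance $d_F$ to $P$ in the Euclidean norm. This distance is attained by a *matching*, that is, a simultaneous monotone traversal of the two curves [3].

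As in [15], $\mathit{OPT}_F(P,\varepsilon)$ is a smallest simplification with error at most $\varepsilon$. Similarly, $\mathit{II}_F(P,\varepsilon)$ is a smallest simplification whose links all satisfy $d_F(\overline{p_ip_j},P[i,j])\le\varepsilon$. Throughout, $k$ is the number of vertices of $\mathit{OPT}_F(P,\varepsilon)$. Algorithms run on a real RAM with the floor function, and $d$ is a constant.

We use the triangle inequality for $d_F$ and the following standard properties.

**Observation 1.**
1. $d_F(\overline{xy},\overline{x'y'})\le\max(|x-x'|,|y-y'|)$, also for segments of length zero.
2. If two curves are cut into corresponding pieces, their distance is at most the largest distance between corresponding pieces.
3. If $z$ is within distance $r$ of $\overline{xy}$, then $d_F(\overline{xy},\langle x,z,y\rangle)\le r$.

The algorithm relies on two published results.

**Fact 2 (Agarwal et al. [2]).** In $O(n\log n)$ time one can compute a simplification with at most $k$ vertices whose links all satisfy $d_F(\overline{p_ip_j},P[i,j])\le8\varepsilon$. Moreover, $\mathit{II}_F(P,4\varepsilon)$ has at most $k$ vertices.

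**Fact 3 (Driemel and Har-Peled [10]).** For $0<\eta<1/2$, one can preprocess $P$ in $O(\eta^{-2d}\log^2(1/\eta)\,n\log^2n)$ time for the following query. Given a segment and times $t\le t'$, return the Fréchet distance between the segment and $P[t,t']$ up to a factor $1+\eta$. A query takes $O(\eta^{-2}\log n\log\log n)$ time.

In Orthogonal Vectors we are given two sets of $N$ vectors in $\{0,1\}^w$, and we ask whether some vector of the first set is orthogonal to some vector of the second. The *OV hypothesis* says that this cannot be decided in $N^{2-\gamma}w^{O(1)}$ time for any $\gamma>0$. It follows from the Strong Exponential Time Hypothesis [17].

## 3 Lower bounds for the optimal simplification

### 3.1 Enlarged threshold, in the plane

Let $A$ be a set of $m$ vectors and $B$ a set of $N\ge m$ vectors in $\{0,1\}^w$. We build a polyline with $O(Nw)$ vertices and $k=O(mw)$.

The polyline begins with a *supply* of vertices that encodes $A$. The supply fits in one disk of radius $\varepsilon$, so a simplification can wait at $p_1$ while the input runs through it. It can then use the supply vertices to follow the next part of the input, which encodes $B$. A final *tail* forces it to do so.

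One link through the origin can skip any number of vectors of $B$. This is what keeps $k$ small.

#### Part 1: The points

Let $\varepsilon=100$ and $o=(0,0)$. We use the following points.

| Supply point | Demand point |
|---|---|
| $f=(20,-10)$ | $F=(100,-70)$ |
| $g=(20,10)$ | $G=(100,70)$ |
| $s=(-120,60)$ | $S=(-60,60)$ |
| $e=(-120,-60)$ | $E=(-60,-60)$ |
| $u=(-10,10)$ | $U=(0,100)$ |
| $u^*=(-10,20)$ | $R=(80,60)$ |
| $v=(-10,-10)$ | $V=(0,-100)$ |
| $o=(0,0)$ | $W=(90,0)$ |

The two points in each row are within distance $100$, and so are $u^*$ and $U$. All demand points except $F$ and $G$ are within distance $100$ of $o$. Among the first seven supply points, only the pairs $f,s$ and $e,g$ span a segment through $o$. The point $W$ is needed only in Section 3.2.

We add one more supply point $c$. It is a rational point within distance $1$ of $(-60,0)$ that lies on no line through two points of the table. All supply points are within distance $100$ of $c$.

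Next we choose rational points $T_1,T_2,T_3$ on the circle of radius $100$ around $c$. We require that $c$ is interior to their triangle, and that $c$ lies on no line through two of the other named points. This is possible because rational points are dense on the circle.

Fix $0<\rho<1$ so small that a segment between named points comes within distance $\rho$ of $o$, or of $c$, only if it contains that point. Call two points *close* if their distance is at most $(1+\delta_0)\varepsilon$. For a sufficiently small absolute constant $\delta_0>0$ we have:

- **(P1)** Outside the disk of radius $\rho$ around $o$, points close to $U$ have $y>0$ and points close to $V$ have $y<0$.
- **(P2)** If a point on a segment between supply points is close to $F$, then it is within distance $1$ of $f$, and $f$ is an endpoint of the segment. The same holds for $G$ and $g$.
- **(P3)** No point with $x\ge0$ is close to $s$ or $e$. No point of $\overline{VE}$ is close to $s$, and no point of $\overline{US}$ is close to $e$.
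- **(P4)** No point in the convex hull of $s,e,u,v$ is close to $R$.
- **(P5)** A point close to all of $T_1,T_2,T_3$ is within distance $\rho$ of $c$.

By compactness, these follow from the facts below about disks of radius exactly $100$.

1. The disks around $U$ and $V$ meet the $x$-axis only in $o$.
2. The disk around $F$ lies in the half-plane $4x-3y\ge110$ and meets its boundary only in $f$. All other supply points have $4x-3y\le50$. For $G$ and $g$, use $4x+3y$ instead.
3. All distances in (P3) are at least $120$.
4. The point of the hull in (P4) nearest to $R$ is $u$, at distance more than $102$.
5. The disks around $T_1,T_2,T_3$ have only $c$ in common.

#### Part 2: Encoding the vectors

Let $L=3w$. For a vector $a$, define
$$Y(a)=\langle v,u_1,v,u_2,\dots,v,u_{L+1}\rangle,$$
where $u_h=u^*$ if $h=3i-2$ for a coordinate $i$ with $a_i=0$, and $u_h=u$ otherwise. The *item* of $a$ is $\langle f,s,Y(a),e,g,o\rangle$.

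A *block* with $\lambda$ rounds is the sequence
$$U,\ S,\ \underbrace{U,\ (V,U)^\lambda,\ V}_{\text{core}},\ E,\ V,$$
where each of the $\lambda$ pairs $(V,U)$ is a *round*. The block of a vector $b$ has $L$ rounds, and $R$ is appended to round $3i-2$ whenever $b_i=1$. The *spare block* has $L+1$ rounds and no $R$.

A *guard* is the sequence $(U,V)^{L+5}$. A *list* consists of $F$, a guard, some blocks, another guard, and $G$. Every edge of a list other than $\overline{US}$ and $\overline{VE}$ lies in $x\ge0$.

**Lemma 4.** A list is within Fréchet distance $\varepsilon$ of each of the following:

- (a) $\langle f,o,g\rangle$, which has $3$ vertices;
- (b) $\langle f,s,Y(a),e,g\rangle$, which has $2L+6$ vertices, if the list contains the spare block;
- (c) $\langle f,s,v,u_1,\dots,v,u_L,e,g\rangle$, which has $2L+4$ vertices, if the list contains the block of a vector orthogonal to $a$.

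*Proof.* By Observation 1, it suffices to pair vertices of the list with points on the other curve, in order and within distance $100$, so that all vertices of both curves are used. We always pair $F$ with $f$ and $G$ with $g$. For (a), pair everything else with $o$.

For (b) and (c), consider the block in question. Pair everything between $F$ and its $S$ with the point $o$ on $\overline{fs}$. Pair $S$ with $s$, and the first $U$ of the core with the midpoint $(-65,25)$ of $\overline{sv}$.

In round $h$, pair $V$ with $v$, and pair $U$ and any $R$ with $u_h$. If $R$ is present, then $u_h=u^*$ by orthogonality. The last $u_h$ that we use equals $u$. Pair the last $V$ of the core with the midpoint $(-65,-25)$ of $\overline{ue}$, and pair $E$ with $e$. Finally, pair everything between $E$ and $G$ with the point $o$ on $\overline{eg}$. ∎

#### Part 3: What a short simplification must do

Let $P$ consist of a sequence of supply points that starts with $c$, then one or more lists, and then the tail $(T_1,T_2,T_3)^{2K}$. Let $Q$ be a simplification with at most $K$ vertices and error at most $(1+\delta_0)\varepsilon$. Fix a matching. The *image* of a vertex of $P$ is a point of $Q$ matched to it.

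**Lemma 5.** A link that contains the image of the last $G$ ends at a vertex of the supply.

*Proof.* Suppose that a segment of $Q$ contains the images of five consecutive tail vertices. By convexity, the middle image is close to all of $T_1,T_2,T_3$. By (P5), the segment comes within distance $\rho$ of $c$. So a segment that stays farther than $\rho$ from $c$ contains at most four of these images.

Now suppose the link ends after the supply. Then all later links join demand or tail points, and they stay farther than $\rho$ from $c$. So does the link itself, unless it starts at $c$. In that case the image of $G$ is already far from $c$, and the rest of the link is farther still. Hence the $6K$ tail vertices need more than $K$ links, a contradiction. ∎

So the images of all lists lie on links between supply vertices. By (P2), the image of the $F$ of a list is within distance $1$ of an endpoint $f$ of its link. Likewise, the image of its $G$ is within distance $1$ of an endpoint $g$ of its link.

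The *span* of the list is the sequence of vertices of $Q$ from this $f$ to this $g$. Spans of different lists are disjoint and appear in order, and they contain neither $p_1$ nor $p_n$. The part of $Q$ matched to a list is contained in its span together with two *stubs* of length at most $1$, one at $f$ and one at $g$.

**Lemma 6.** Suppose that a span has at most $2L+6$ vertices and is a subsequence of $\langle f,s,Y,e,g\rangle$, for some sequence $Y$ over $\{u,u^*,v\}$. Then the span contains $s$ and $e$. Moreover, some block of the list has the images of its whole core on the part $Q'$ of $Q$ from $s$ to $e$.

*Proof.* The list is matched to at most $2L+7$ segments, counting the stubs. Suppose the part of $Q$ matched to a guard stays farther than $\rho$ from $o$. By (P1), the $2L+10$ images of its vertices lie alternately above and below the $x$-axis. This needs $2L+9$ segments, which is too many.

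Hence each guard is matched to a point within distance $\rho$ of $o$. Such a point lies on a link $\overline{fs}$ or $\overline{eg}$.

For the first guard, this link is not $\overline{eg}$. Otherwise $e$ would be matched to a point of the list no later than that guard, contradicting (P3). Symmetrically, for the last guard it is not $\overline{fs}$. So both links occur.

By (P3), $s$ is matched to a point on an edge incident to the $S$ of some block. Likewise, $e$ is matched to a point on an edge incident to the $E$ of the same or a later block. The core of the former block lies between these two points. ∎

The part $Q'$ has its vertices in $\{s,u,u^*,v,e\}$, so it lies in $x\le-10$. By (P1), images of $U$ on $Q'$ lie above the $x$-axis, and images of $V$ lie below it.

**Lemma 7.** If the core in Lemma 6 has $\lambda$ rounds, then $Q'$ has at least $2\lambda+1$ links. If it is the core of a vector $b$, and $Q'$ is a subsequence of $\langle s,Y(a),e\rangle$, then $a$ and $b$ are orthogonal.

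*Proof.* The core has $2\lambda+2$ vertices that alternate between $U$ and $V$, and each link crosses the $x$-axis at most once. This gives the first claim.

For the second, let $b_i=1$ and $h=3i-2$. Consider the image of the $R$ in round $h$. The curve $Q'$ crosses the axis at least $2h$ times before this image, and at least $2(L-h)$ times after it. By (P4), the link containing the image has an endpoint $u_j=u^*$.

The polyline $\langle s,Y(a),e\rangle$ crosses the axis $2j$ times before $u_j$ and $2(L+1-j)+1$ times after it. A subsequence has no more crossings, and the link containing the image adds at most one to either count. Therefore
$$2h\le2j+1\qquad\text{and}\qquad 2(L-h)\le2(L+1-j)+2 .$$
Thus $h\le j\le h+2$. In this range $u_j=u^*$ is possible only if $j=h$ and $a_i=0$. ∎

#### Part 4: Putting it together

The supply consists of $c$, the items of the vectors of $A$ repeated four times in the same order, and $c$ again. It has $4m$ items.

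Split $B$ into $m$ groups. For each group, make a list that contains the blocks of its vectors and the spare block. Repeat this sequence of lists three times, which gives $3m$ lists. Append the tail for
$$K=3m+2m(2L+6)+1 .$$
The resulting polyline $P$ has $O(Nw)$ vertices.

**Lemma 8.** We always have $k\le K+2$. If $A\times B$ contains an orthogonal pair, then $k\le K$. If it does not, then every simplification with error at most $(1+\delta_0)\varepsilon$ has more than $K$ vertices.

*Proof.* For the upper bounds, $Q$ waits at $p_1=c$ while $P$ runs through the supply. It then follows the lists using Lemma 4, moves to the last supply vertex $c$, and waits there during the tail. Finally it moves to $p_n$. Observation 1 covers all the transitions.

Option (a) of Lemma 4 can be realized with two consecutive items: take $f$ and $o$ from the first and $g$ from the second. Options (b) and (c) need one item. So we can use (a) for $m$ lists and (b) for the other $2m$. Including $p_1$, $c$ and $p_n$, this gives $K+2$ vertices.

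Now let $a\in A$ and $b\in B$ be orthogonal. Choose $j\in\{m+1,\dots,2m\}$ such that list $j$ contains the block of $b$. Choose $0\le\Delta<m$ such that item $j+\Delta$ is the item of $a$. Use option (a) for the first $\Delta$ lists and for the last $m-\Delta$ lists. Then list $j$ receives item $j+\Delta$, so it can use (c) instead of (b). This gives $K$ vertices.

Conversely, assume there is no orthogonal pair, and suppose that $Q$ has at most $K$ vertices and error at most $(1+\delta_0)\varepsilon$. By Lemma 6 no span equals $\langle f,g\rangle$, so every span has at least $3$ vertices.

If a span takes its first and last vertex from the same item, then Lemmas 6 and 7 apply. The block they provide must be the spare block, so the span has at least $2L+6$ vertices.

Different spans use disjoint ranges of items, because each item has just one $f$ and one $g$. There are $3m$ spans and $4m$ items, so at most $m$ spans use more than one item. Including $p_1$ and $p_n$, the simplification has at least $3m+2m(2L+6)+2=K+1$ vertices, a contradiction. ∎

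**Theorem 9.** Assume the OV hypothesis. There is an absolute constant $\delta_0>0$ such that the following holds for all $0<\kappa\le1$ and $\gamma>0$. No algorithm, given a planar polyline with $n$ vertices and a threshold $\varepsilon$ for which $k\le n^\kappa$, finds a simplification with at most $k$ vertices and error at most $(1+\delta_0)\varepsilon$ in $O(n^{1+\kappa-\gamma})$ time.

*Proof.* We may assume $\gamma\le\kappa$. Given two sets of $N$ vectors, cover the first by $O(N^{1-\kappa})$ sets of size $m=\lceil N^\kappa\rceil$. Apply the construction to each of these sets together with the second set.

Repeat the first vertex of each polyline until it has $n=CNw^{1/\kappa}$ vertices, for a large constant $C$. This does not affect Lemma 8, and it ensures $k\le K+2\le n^\kappa$.

By Lemma 8, the algorithm returns at most $K$ vertices exactly when there is an orthogonal pair. The total time is $O(N^{1-\kappa}n^{1+\kappa-\gamma})=N^{2-\gamma}w^{O(1)}$. ∎

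The case $\kappa=1$ shows in particular that computing $\mathit{OPT}_F$ exactly takes $n^{2-o(1)}$ time in the plane.

### 3.2 Exact threshold, in three dimensions

Above, a span stays within one item only because there are few items to spare. With an exact threshold, geometry can enforce this instead, and then a single list is enough.

Let $A=\{a_1,\dots,a_N\}$, where the subscripts now number the vectors, and let $|B|=N$. Place all named points in the plane $z=0$ of $\mathbb R^3$. Let $\hat Y_t$ be $Y(a_t)$ with each point $(-10,y)$ lifted to
$$\bigl(-10,\ y,\ ty/(100N)\bigr).$$
All heights are at most $0.2$ in absolute value. A segment between lifted points on opposite sides of the plane $y=0$ passes through $q=(-10,0,0)$ exactly when they belong to the same $\hat Y_t$.

The supply is $\langle c,f,s,\hat Y_1,\dots,\hat Y_N,e,g,c\rangle$. It is followed by one list with the blocks of all vectors of $B$ and no spare block. In every core we insert $W$ after the $V$ of each round, and between each two consecutive rounds. This makes $2L-1$ copies of $W$ per core. We append the tail for $K=2L+7$.

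**Theorem 10.** Assume the OV hypothesis. For no $\gamma>0$ can $\mathit{OPT}_F(P,\varepsilon)$ be computed for polylines in $\mathbb R^3$ in $n^{2-\gamma}k^{O(1)}$ time.

*Proof.* We show that $k\le K$ exactly when there is an orthogonal pair. This suffices, since $n=O(Nw)$ and $K=O(w)$, and we can stop the algorithm after the time it is allowed for $k=K$.

Suppose $a_t$ is orthogonal to some $b\in B$. Follow Lemma 4(c), using the vertices of $\hat Y_t$. Pair each $W$ in the block of $b$ with the point $q$ on the corresponding link; their distance is exactly $100$. Every other pair that is affected by the lifting had planar distance less than $99.5$, so it remains within distance $100$. Including $p_1$, $c$ and $p_n$, we use $2L+7$ vertices.

Conversely, let $Q$ have at most $K$ vertices and error at most $100$. Project both curves to the plane $z=0$, which does not increase any distance. Lemmas 5–7 apply to the projections, because all edges incident to $W$ lie in $x\ge0$. So $Q$ contains $f,s,e,g$, and the core of some $b$ has its images on the part $Q'$ from $s$ to $e$.

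The single link from $g$ to $p_n$ cannot match the tail, as the proof of Lemma 5 shows. So there is another vertex between them, which leaves at most $2L$ vertices strictly between $s$ and $e$. Hence at most $2L-1$ links of $Q'$ are incident to neither $s$ nor $e$.

The only point with $x\le-10$ within distance $100$ of $W$ is $q$. So all $2L-1$ copies of $W$ in this core have $q$ as their image. Between any two of them lies a $U$ or a $V$, whose image has $y\neq0$. These images of $W$ therefore lie on $2L-1$ different links. None of these links is incident to $s$ or $e$, because such a link does not contain $q$.

Thus every link between inner vertices of $Q'$ passes through $q$, and all inner vertices belong to a single $\hat Y_t$. By Lemma 7, $a_t$ and $b$ are orthogonal. ∎

## 4 An algorithm for the optimal simplification

We now match Theorem 9 in every fixed dimension. Scale the input so that $\varepsilon=1$. Let $0<\delta\le1$ and
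$$\eta=\delta/(6+4\sqrt d)\le1/10 .$$

### 4.1 Observations

The dynamic programs of [5, 15] have a state for every pair of a vertex and an edge. We first reduce the total size of the table to $O(kn)$ for fixed $\delta$. We then describe the transitions between states by a few orthogonal conditions.

Take a grid whose cells have diameter $\eta$, and identify each cell with its center. For a cell $x$, let $I(x)$ be the sorted set of indices of the vertices in it.

The *sample times* are the integer times, together with the times on each edge at distance $\eta,2\eta,\dots$ from its first vertex. Each sample time $t$ gives two *slots* $(t,0)$ and $(t,1)$. Slots are ordered lexicographically.

A *station* is a slot with time $t$, together with a cell $x$ such that $I(x)\ne\emptyset$ and $|x-P(t)|\le1+2\eta$. It represents an output vertex in $x$ that is matched near time $t$.

Let $k_0\le k$ be the size of the simplification of Fact 2. For a bound $K\ge k_0$, the *weight* of a station with cell $x$ is $\min(K,|I(x)|)$.

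**Lemma 11.** The total weight of all stations is $O(\eta^{-d-1}Kn)$. The stations can be listed within this time, up to a logarithmic factor.

*Proof.* An edge of length at most $40$ has $O(1/\eta)$ sample times, each with $O(\eta^{-d})$ nearby cells. These edges contribute $O(\eta^{-d-1}n)$ stations of weight at most $K$, and we find them by looking up the cells.

Call the other edges *long*. For each link $\overline{p_ip_j}$ of the simplification of Fact 2, compute in $O(j-i)$ time a matching with $P[i,j]$ within distance $8$ [3]. It maps the long edges of $P[i,j]$ to interior-disjoint subsegments of the link, each of length more than $24$.

A vertex $p$ within distance $2$ of such an edge is within distance $10$ of its subsegment. The ball of radius $10$ around $p$ meets at most two of the subsegments, and we find them by binary search. So each vertex is within distance $2$ of at most $2k_0$ long edges, and hence of $O(k_0/\eta)$ sample points on long edges.

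For a station with time $t$ and cell $x$, every vertex in $x$ is within distance $2$ of $P(t)$. So the sum of $|I(x)|$ over the stations on long edges is $O(k_0n/\eta)$, and the search above finds all these stations. ∎

We will check a link in two halves that meet at a point $z$. For this we need a way to recognize that the halves are almost collinear.

For $x\ne z$, let $C_z(x)$ be the axis-parallel cube with center $(x-z)/|x-z|$ and half side length $2\eta/|x-z|$. Let $C_z(z)=\mathbb R^d$. We say that $x$ and $y$ are *aligned at $z$* if $C_z(x)$ intersects the reflected cube $-C_z(y)$.

**Lemma 12.** If $z$ is within distance $\eta$ of $\overline{xy}$, then $x$ and $y$ are aligned at $z$. If they are aligned at $z$, then $z$ is within distance $4\sqrt d\,\eta$ of $\overline{xy}$.

*Proof.* Both claims are trivial if $z\in\{x,y\}$. Otherwise assume $z=0$ and $|x|\le|y|$. Let $\hat x,\hat y$ be the unit vectors in the directions of $x,y$, and let $D$ be the distance from $0$ to $\overline{xy}$.

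The point $(|y|x+|x|y)/(|x|+|y|)$ of the segment has norm at most $|x|\,|\hat x+\hat y|$. On the other hand, each point of the segment has the form $\alpha\hat x+\beta\hat y$ with $\alpha,\beta\ge0$ and $\alpha+\beta\ge|x|$. Its norm is at least $(\alpha+\beta)|\hat x+\hat y|/2$. Hence
$$D\ \le\ |x|\,|\hat x+\hat y|\ \le\ 2D .$$

Alignment means $\|\hat x+\hat y\|_\infty\le2\eta/|x|+2\eta/|y|$. The right-hand side lies between $2\eta/|x|$ and $4\eta/|x|$, so both claims follow. ∎

Build a balanced binary tree whose leaves are the slots that occur in stations, in order. For an inner node $\nu$, let $t_\nu$ be the time of the last slot in its left subtree. The *pivots* of $\nu$ are the $O(\eta^{-d})$ cell centers within distance $1+3\eta$ of $P(t_\nu)$, whether or not their cells contain vertices.

Fact 3 gives a *test* for a segment and a subcurve. It accepts if their distance is at most $1+3\eta$, and it rejects if their distance exceeds $1+5\eta\ge(1+\eta)(1+3\eta)$.

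Consider a station with time $t$ and cell $x$, and a station in a later slot with time $t'$ and cell $y$. Let $\nu$ be the lowest common ancestor of their slots. There is a *hop* from the first station to the second if some pivot $z$ of $\nu$ satisfies these conditions:

- **(H1)** The test accepts $\overline{xz}$ and $P[t,t_\nu]$.
- **(H2)** The test accepts $\overline{zy}$ and $P[t_\nu,t']$.
- **(H3)** The points $x$ and $y$ are aligned at $z$.

For fixed $\nu$ and $z$, conditions (H1) and (H2) each concern only one station.

**Lemma 13.** Let $i\in I(x)$ and $j\in I(y)$. If $d_F(\overline{p_ip_j},P[t,t'])\le1+\eta$, then there is a hop. If there is a hop, then $d_F(\overline{p_ip_j},P[t,t'])\le1+\delta$.

*Proof.* For the first claim, Observation 1 gives $d_F(\overline{xy},P[t,t'])\le1+2\eta$. Take a point of $\overline{xy}$ that is matched to $P(t_\nu)$, and let $z$ be the center of its cell. Moving the point to $z$ costs at most $\eta$. So $z$ is a pivot, and (H1) and (H2) hold. Lemma 12 gives (H3).

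For the second claim, (H1) and (H2) give $d_F(\langle x,z,y\rangle,P[t,t'])\le1+5\eta$. By Lemma 12 and Observation 1, replacing $\langle x,z,y\rangle$ by $\overline{xy}$ costs at most $4\sqrt d\,\eta$. Replacing $\overline{xy}$ by $\overline{p_ip_j}$ costs at most $\eta$. The total is $1+(6+4\sqrt d)\eta=1+\delta$. ∎

The *start station* has slot $(1,0)$ and the cell of $p_1$. The *end station* has slot $(n,1)$ and the cell of $p_n$. A *route* is a sequence of stations that begins at the start station and is connected by hops, together with indices $1=i_1<i_2<\cdots$, one from the cell of each station. Its *size* is the number of stations.

**Lemma 14.** A route of size $\ell$ to the end station gives a simplification with $\ell$ vertices and error at most $1+\delta$. There is such a route of size at most $k$.

*Proof.* Replace the last index of the route by $n$, which belongs to the same cell. The first claim then follows from Lemma 13 and Observation 1.

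For the second claim, take an optimal simplification and a matching. Let $1=\theta_1\le\dots\le\theta_k=n$ be times matched to its vertices. Round each $\theta_j$ down to a sample time $t_j$. This preserves the order. The curve $P[\theta_j,t_{j+1}]$, if nonempty, is common to $P[\theta_j,\theta_{j+1}]$ and $P[t_j,t_{j+1}]$, and the remaining pieces have length at most $\eta$. So the $j$-th link is within distance $1+\eta$ of $P[t_j,t_{j+1}]$.

If three or more vertices receive the same time $t$, keep only the first and the last. The link between them is within distance $1+\eta$ of the point $P(t)$, by convexity.

Now each time is used at most twice. We can therefore assign strictly increasing slots, beginning with $(1,0)$ and ending with $(n,1)$. Each remaining vertex defines a station, and by Lemma 13 consecutive stations are connected by hops. ∎

### 4.2 A dynamic programming algorithm

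Fix $K\ge k_0$. A pair $(\ell,i)$ with $\ell\le K$ is *feasible* for a station if some route of size at most $\ell$ ends there with index $i$. One pair *dominates* another if it is no larger in either coordinate.

For each station we compute a table of feasible pairs that dominates all its feasible pairs. Let $y$ be the cell of the station.

- If $K\le|I(y)|$, the table has a row for each $\ell\le K$, which stores the smallest index found so far.
- Otherwise it has a row for each $i\in I(y)$, which stores the smallest size found so far.

The number of rows thus equals the weight of the station. Initially only the start station has an entry, namely $(1,1)$.

We process a node $\nu$ of the tree in three phases. First we process its left child recursively. Then we propagate the hops associated with $\nu$. Finally we process its right child recursively.

To propagate, we do the following for each pivot $z$ of $\nu$.

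1. Collect the table entries of all stations in the left subtree that satisfy (H1). Attach to each entry the cube $C_z(x)$ of its station.
2. For each station in the right subtree that satisfies (H2), with cell $y$, consider the collected entries whose cube meets $-C_z(y)$. Update the table of the station as follows.
   - For the row of a size $\ell$, find the smallest index $i$ among these entries with size at most $\ell-1$. Offer the smallest index in $I(y)$ that exceeds $i$, if there is one.
   - For the row of an index $j$, find the smallest size $\ell$ among these entries with index less than $j$. Offer $\ell+1$ if it is at most $K$.

Every offered pair is feasible. Conversely, suppose $(\ell,j)$ is feasible for a station other than the start station. The last hop of its route comes from a station with a feasible pair $(\ell-1,i)$, where $i<j$. That station's table is complete when the hop is propagated. By induction on the slots, it contains a pair that dominates $(\ell-1,i)$. The update then offers a pair that dominates $(\ell,j)$. So all tables are correct.

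Two cubes meet exactly when $2d$ one-sided inequalities between their corner coordinates hold. Each update is therefore a minimum query over an orthant in $2d+1$ dimensions. For $M$ entries, a range tree answers it in $O(\log^{2d+1}M)$ time after $O(M\log^{2d+1}M)$ preprocessing [4].

A station takes part in $O(\log(n/\delta))$ nodes, each with $O(\eta^{-d})$ pivots. For each pivot it costs one test, and at most one range tree entry or query per row. By Lemma 11 and Fact 3, the total time, including preprocessing, is
$$O\bigl(Kn\,\delta^{-2d-3}\log^{2d+2}(n/\delta)\bigr).$$

We run the procedure for $K=k_0,2k_0,4k_0,\dots$ until the end station has an entry. By Lemma 14 this happens for some $K<2k$, and the smallest size in that table is at most $k$. We recover the route by following back pointers. The running times form a geometric series, and we obtain:

**Theorem 15.** Let $d$ be fixed, and let a polyline $P$ with $n$ vertices in $\mathbb R^d$, a threshold $\varepsilon>0$ and $0<\delta\le1$ be given. Let $k$ be the size of $\mathit{OPT}_F(P,\varepsilon)$. A simplification of $P$ with at most $k$ vertices and error at most $(1+\delta)\varepsilon$ can be computed in
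$$O\bigl(kn\,\delta^{-2d-3}\log^{2d+2}(n/\delta)\bigr)$$
time.

### 4.3 The Imai-Iri simplification

The factor $k$ comes from the freedom to match an output vertex away from its own position on the input. It disappears under the local rule.

**Theorem 16.** Let $d$ be fixed and $0<\delta\le1$. In $O(n\,\delta^{-2d-3}\log^{2d+2}(n/\delta))$ time one can compute a simplification with no more vertices than $\mathit{II}_F(P,\varepsilon)$, whose links all satisfy $d_F(\overline{p_ip_j},P[i,j])\le(1+\delta)\varepsilon$.

*Proof.* Use just one station for each $i$. It has time $i$ and the cell of $p_i$, and $i$ is its only permitted index. Run the procedure once with $K=n$. Every table has one row, so the total weight is $n$. By Lemma 13, each link of $\mathit{II}_F(P,\varepsilon)$ is a hop, and each hop is a link with the stated error. ∎

## 5 Conclusions

We determined the complexity of optimal Fréchet simplification in every fixed dimension $d\ge2$, when the threshold may be exceeded by a small constant fraction. The problem can be solved in $\tilde O(kn)$ time, and under the OV hypothesis no polynomial improvement is possible. The corresponding Imai-Iri problem takes $\tilde O(n)$ time. In three or more dimensions, the slack is necessary for any running time of the form $n^{2-\gamma}k^{O(1)}$.

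Several questions remain. First, we have not determined the complexity of the exact problem in the plane, where Theorem 9 gives a lower bound of $n^{2-o(1)}$. Second, we do not know whether Theorem 10 also holds in the plane. Third, our constant $\delta_0$ is small, whereas Fact 2 and Theorem 16 give at most $k$ vertices with error $(4+\delta)\varepsilon$ in near-linear time. It would be interesting to find the factor at which the complexity changes. Fourth, our reductions depend on the exact number of vertices, so a near-linear algorithm may exist if both the error and the number of vertices may grow by a factor $1+\delta$.
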